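\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\Ph}{\widehat{P}_{\rm e}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
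\newcommand{\dw}{d_{\rm Wass}}

\title{\bf Gaussian fluctuations of the error probability\\ of random codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove central limit theorems for the maximum-likelihood error probability of a random code of positive rate on a discrete memoryless channel. For constant composition codes on an arbitrary channel, and for uniform codes on a symmetric channel, we find the exact threshold rate for asymptotic normality. Between this rate and the mutual information, the standardized error probability approaches the Gaussian law exponentially fast. Below it, no centering and scaling gives a Gaussian limit. The main tool is a Malliavin--Stein bound valid for every finite channel and every law of the codewords. Examples include binary symmetric channels, and erasure channels on which normality fails far above the critical rate.
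\end{abstract}

\tableofcontents

\section{Introduction}

Let $W(y|a)$ be a discrete memoryless channel with finite input alphabet $\cA$ and finite output alphabet $\cB$. Let $Q$ be a probability on $\cA$ charging every letter, and assume that the mutual information $I(Q,W)$ is positive. A {\sl random code} of length $n$ consists of $M=M_n$ independent codewords $X_1,\ldots,X_M\in\cA^n$ with a common law. In the {\sl constant composition ensemble} (CC), this law is uniform on the words of a given type $Q_n$, where $Q_n\to Q$. In the {\sl i.i.d.\ ensemble} (IID), it is $Q^{\otimes n}$. Logarithms are natural, and we suppose that $n^{-1}\log M$ converges to a {\sl rate} $R>0$. With equally likely messages and maximum-likelihood decoding, the error probability of the code is
\begin{equation}\label{pe}
\Pe=1-\frac1M\sum_{y\in\cB^n}\max_{i\le M}W^n(y|X_i),
\end{equation}
whatever the rule for breaking ties. Our goal is to decide when the random variable $\Pe$, and with it the error exponent $-n^{-1}\log\Pe$, has Gaussian fluctuations.

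The mean of $\Pe$ is a classical object \cite{gal,gal73}, whose asymptotics are known with great precision \cite{aw,honda}. The exponent of a typical code is studied in \cite{bf,merhav}, and its large deviations in \cite{tmwg}. Convergence in distribution was considered by Truong, Cocco, Font-Segura and Guill\'en i F\`abregas \cite{tcfg}. They obtain limit theorems at asymptotically zero rate. They also give abstract conditions for a central limit theorem (CLT) for $\Pe$, or for a function of $\Pe$, and leave open which channels and ensembles satisfy them (see the discussion preceding Theorem 13 in the arXiv version). We do not know of an earlier CLT for $\Pe$ on a noisy memoryless channel at a positive rate.

We prove three results.

\medskip
\noindent{\bf (I)} Let $d(a,b)=-\log\sum_y\sqrt{W(y|a)W(y|b)}$ be the Bhattacharyya distance. Among the couplings $J$ of $Q$ with itself, let $J_2$ minimize $D(J\|Q\otimes Q)+2\sum_{a,b}J(a,b)d(a,b)$, where $D$ denotes relative entropy. Put
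\begin{equation}\label{rstar}
R_*=\tfrac12\,D(J_2\|Q\otimes Q).
\end{equation}
Then $0<R_*<I(Q,W)$. For (CC) on any channel, and for (IID) with uniform $Q$ on a symmetric channel, the standardized error probability is asymptotically normal whenever $R_*<R<I(Q,W)$. The error in Wasserstein distance is exponentially small. A mild condition allows $R=I(Q,W)$, and there are corresponding CLTs for (IID) on asymmetric channels (Theorem \ref{T:clt} and Corollary \ref{C:iid}).

\medskip
\noindent{\bf (II)} For the two ensembles in {\bf (I)}, the threshold is exact. If $0<R<R_*$, no affine normalization of $\Pe$ converges to the standard Gaussian law, even along a subsequence (Theorem \ref{T:no}). When $d$ is finite, so that $\Pe$ cannot vanish, the error exponent has the same threshold.

\medskip
\noindent{\bf (III)} The CLTs follow from a non-asymptotic bound that needs neither memorylessness nor symmetry (Theorem \ref{T:bound}). In particular, on any channel with a finite output set $\sY$, the law of $\Pe$ is close to Gaussian as soon as its standard deviation is large compared with $M^{-1}\log^2(M|\sY|)$.

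\medskip
The meaning of (\ref{rstar}) is as follows. When the union bound is accurate, the variance of $\Pe$ is carried by pairs of codewords of joint type $J_2$, and $R>R_*$ says that the code contains exponentially many such pairs. This is the mechanism behind the breakdown of the CLT in the random energy model \cite{bkl}. In general, however, $\Pe$ is not close to a sum over pairs, and the point is to prove that the same threshold applies regardless. We do not treat $R=R_*$, we do not identify the limit laws below $R_*$, and we prove no converse for (IID) on asymmetric channels.

Combining Stein's method with a Malliavin integration by parts is an idea of Nourdin and Peccati \cite{np}, carried to the Poisson space in \cite{pstu}. For functions of independent variables, see \cite{cha08,dh,due}. Controlling the resulting bound through second derivatives follows the second order Poincar\'e inequalities of \cite{cha09,lps}.

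Section \ref{S:prel} rewrites (\ref{pe}) as a covering problem and collects the analytic tools. Section \ref{S:bound} contains the general bound. The rates above and below $R_*$ are treated in Sections \ref{S:clt} and \ref{S:no}. Section \ref{S:ex} gives examples, and the Appendix proves the counting estimates.

\section{Preliminaries}\label{S:prel}

In Sections \ref{S:prel} and \ref{S:bound}, $w(y|x)$ is any channel from a finite set $\sX$ to a finite set $\sY$. The variables $X,X',X_1,\ldots,X_M$, with $M\ge2$, are i.i.d., and their law charges every point of $\sX$. We define $\Pe$ as in (\ref{pe}). In these two sections, $C$ denotes absolute constants.

\subsection{Codes as random coverings}

Equip $Z=\sY\times(0,1]$ with the product $\nu$ of counting measure and Lebesgue measure. Let
$$A_x=\{(y,u)\in Z:\ u\le w(y|x)\},$$
so that $\nu(A_x)=1$. The sum in (\ref{pe}) is the measure of $\bigcup_iA_{X_i}$. If $m(z)$ is the number of sets $A_{X_i}$ containing $z$, then
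\begin{equation}\label{cover}
M\Pe=\int(m-1)_+\,d\nu,\qquad F:=\nu\{m=0\}=M\Pe+|\sY|-M.
\end{equation}
We write $\sigma^2=\Var F=M^2\Var\Pe$. When $\sigma>0$, the standardized error probability is $\Ph=(F-\E F)/\sigma$.

\begin{definition}
Let $p(z)=\p(z\in A_X)$ and $\lambda=Mp$. For $0<\theta\le\infty$, set
$$g(x)=\int_{A_x}\min(1,\lambda)\,d\nu,\qquad\gamma=\max_xg(x),\qquad h_\theta(x,x')=\nu\big(A_x\cap A_{x'}\cap\{\lambda\le\theta\}\big).$$
Inside an expectation, $h_\theta$ without arguments means $h_\theta(X,X')$.
\end{definition}

Both $\gamma$ and $h_\theta$ are at most 1. For $\theta\le1\le K$ and every $x$,
\begin{equation}\label{elem}
\nu(A_x\cap\{\lambda>\theta\})\le\gamma/\theta,\qquad M\,\E h_K(x,X)\le K\gamma,\qquad\E\Pe\le\E g(X).
\end{equation}
The first two bounds follow from the definitions, and the third from $\E(m-1)_+\le\min(\lambda,\lambda^2)$.

\subsection{Difference operators on a product space}

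A function $U$ of $X_1,\ldots,X_M$ has an orthogonal Hoeffding decomposition $U=\sum_SU_S$, indexed by the subsets of $\{1,\ldots,M\}$. Put $\sigma_k^2=\sum_{|S|=k}\E U_S^2$. Let $(X_i')$ be an independent copy of $(X_i)$, and let $\Delta_iU$ be $U$ minus its value after $X_i$ is replaced by $X_i'$. For any two functions, $\frac12\E[\Delta_iU\Delta_iV]=\sum_{S\ni i}\E[U_SV_S]$. Consequently,
\begin{equation}\label{dir}
\sum_i\E(\Delta_iU)^2=2\sum_kk\sigma_k^2,\qquad\sum_{i\ne j}\E(\Delta_i\Delta_jU)^2=4\sum_kk(k-1)\sigma_k^2.
\end{equation}
For centered $U$, define $-L^{-1}U=\sum_{S\neq\varnothing}U_S/|S|$. The same identity gives the integration by parts formula
\begin{equation}\label{ibp}
\E[UV]=\frac12\sum_i\E[\Delta_i(-L^{-1}U)\,\Delta_iV].
\end{equation}
Moreover $-L^{-1}U=\int_0^\infty P_tU\,dt$, where $P_t$ averages over the independent resampling of each coordinate with probability $1-e^{-t}$. Indeed, $P_tU_S=e^{-t|S|}U_S$.

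We need two variants of the Efron--Stein inequality. Throughout, $\phi(u)=\min(u^2,1)$.

\begin{lemma}\label{L:poinc}
Let $U$ be a bounded function of finitely many independent variables. Let $U^{(j)}$ be obtained by resampling the $j$th variable, and $U'$ by resampling all of them. Then
$$\E|U-\E U|\le C\,\E\Big(\sum_j(U-U^{(j)})^2\Big)^{1/2},\qquad\E\phi(U-U')\le C\sum_j\E\phi(U-U^{(j)}).$$
\end{lemma}

\begin{proof}
On the discrete cube with uniform measure, $\E|f-\E f|\le C\E|\nabla f|$, where $|\nabla f|$ is the Euclidean norm of the discrete gradient and $C$ does not depend on the dimension \cite{blp}. Condition on two independent samples, and let $f(\epsilon)$ be the value of $U$ when the sign $\epsilon_j$ chooses the sample that supplies the $j$th variable. Since $\E|U-\E U|\le\E|f(\epsilon)-f(-\epsilon)|$, the first inequality follows.

For the second, apply the Efron--Stein inequality to $e^{i\xi U}$ and integrate over a standard Gaussian $\xi$. This gives the claim for the function $1-e^{-u^2/2}$, which is comparable to $\phi$.
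\end{proof}

\subsection{Stein's method}

Let $N$ be a standard Gaussian variable. The Wasserstein distance $\dw(U,N)$ is the supremum of $|\E\ell(U)-\E\ell(N)|$ over all 1-Lipschitz functions $\ell$. The next bound is a product space version of the one in \cite{pstu}; compare \cite{dh,due}.

\begin{lemma}\label{L:stein}
Let $U$ be centered, $a_i=\Delta_iU$, $b_i=\Delta_i(-L^{-1}U)$ and $\Gamma=\frac12\sum_ia_ib_i$. Then $\E\Gamma=\Var U$ and
$$\dw(U,N)\le\E|1-\Gamma|+\sum_i\E\big[|b_i|\min(a_i^2,|a_i|)\big].$$
\end{lemma}

\begin{proof}
The first claim is (\ref{ibp}) with $V=U$. By \cite[Lemma 2.4]{cgs}, the distance is at most the supremum of $|\E[f'(U)-Uf(U)]|$ over functions with $|f'|\le1$ and $|f''|\le2$. Use (\ref{ibp}) with $V=f(U)$, together with $|\Delta_if(U)-f'(U)a_i|\le\min(a_i^2,2|a_i|)$.
\end{proof}

\section{Upper bounds for arbitrary channels}\label{S:bound}

The hypotheses of the next theorem say that no codeword has a large average overlap with the rest of the code, and that large pairwise overlaps carry little variance.

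\begin{theorem}[Normal approximation of the error probability]\label{T:bound}
Suppose that $\sigma>0$. Let $0<\eps<1$ and $K\ge\max\{1,\log M,2\log(|\sY|/(\eps\sigma))\}$. If
$$\gamma\le\eps\sigma\qquad\text{and}\qquad M^2\,\E\big[h_K^2\1_{\{h_K>\eps\sigma\}}\big]\le\eps^2\sigma^2,$$
then $\dw(\Ph,N)\le CK^2\eps$.
\end{theorem}

\begin{proof}
Divide $\nu$ by $\sigma$. We then have $\sigma=1$, $\gamma\le\eps$ and $\nu(Z)\le\eps e^{K/2}$, and all the sets $A_x$ still have the same measure.

\smallskip
{\sl Step 1: truncation.} Let $Z_0=\{\lambda\le K\}$, $F_0=\nu(Z_0\cap\{m=0\})$ and $U=F_0-\E F_0$. Since $\p(m(z)=0)\le e^{-\lambda(z)}$, Minkowski's inequality gives $\|F-F_0\|_2\le\nu(Z)e^{-K/2}\le\eps$. Thus it suffices to bound $\dw(U,N)$, and $|1-\Var U|\le3\eps$.

Expanding $\1_{\{m=0\}}=\prod_i(1-\1_{A_{X_i}})$ gives, for $S\neq\varnothing$,
\begin{equation}\label{hoef}
U_S=(-1)^{|S|}\int_{Z_0}(1-p)^{M-|S|}\prod_{i\in S}(\1_{A_{X_i}}-p)\,d\nu.
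\end{equation}
Hence $\sigma_k^2\le\nu(Z)^2\binom Mk(K/M)^k\le e^KK^k/k!$, which is at most $e^{K-2k}$ for $k\ge21K$. Bounding the lower orders by $\Var U\le 4$, we obtain
\begin{equation}\label{degree}
\sum_kk^2\sigma_k^2\le CK^2.
\end{equation}
Let $a=(a_i)$ and $b=(b_i)$ be as in Lemma \ref{L:stein}. By (\ref{dir}), their Euclidean norms satisfy $\E|a|^2\le CK^2$ and $\E|b|^2\le C$.

\smallskip
{\sl Step 2: sums of overlaps.} Take a third independent sample $(X_i'')$. To each of the $3M$ variables $X_i,X_i',X_i''$ attach the sum of its $h_K$-overlaps with the other $3M-1$. Call these sums $r_1,\ldots,r_{3M}$, in the order of the three samples. We claim that
\begin{equation}\label{rows}
\sum_{l\le3M}\E(r_l-7K\eps)_+^2\le CK\eps^2.
\end{equation}
Write $h_K=h'+h''$ with $h''=h_K\1_{\{h_K>\eps\}}$, and split $r_l=r_l'+r_l''$ accordingly. Given that the $l$th variable equals $x$, both parts are sums of independent nonnegative terms, and have mean at most $3K\eps$ by (\ref{elem}).

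The terms of $r_l'$ are at most $\eps$, so $\E e^{r_l'/\eps}\le e^{3(e-1)K}\le e^{6K}$. Since $u_+^2\le e^u$,
$$\E(r_l'-7K\eps)_+^2\le\eps^2e^{-K}\le\eps^2/M.$$
Since $\eps h''\le(h'')^2$, the conditional second moment of $r_l''$ is at most
$$3M\E h''(x,X)^2+\big(3M\E h''(x,X)\big)^2\le(3+9K)M\E h''(x,X)^2.$$
Summing over $l$ and using the second hypothesis proves (\ref{rows}). In particular, $r_{\max}=\max_lr_l$ satisfies $\E r_{\max}^2\le CK^2\eps^2$.

\smallskip
{\sl Step 3: first differences.} Let $\cV$ be the part of $Z_0$ left uncovered by the codewords other than $X_i$. Then $a_i=\nu(\cV\cap A_{X_i'})-\nu(\cV\cap A_{X_i})$, while
$$0\le\nu(A_x)-\nu(\cV\cap A_x)\le\gamma+\sum_{j\ne i}h_K(x,X_j).$$
Therefore $|a_i|\le\eps+r_i+r_{M+i}$. With $t=30K\eps$, relation (\ref{rows}) yields
\begin{equation}\label{big}
\sum_i\E\big[a_i^2\1_{\{|a_i|>t\}}\big]\le CK\eps^2.
\end{equation}
Now $\min(a_i^2,|a_i|)\le t|a_i|+|a_i|\1_{\{|a_i|>t\}}$. By the Cauchy--Schwarz inequality, the last sum in Lemma \ref{L:stein} is at most $CK^2\eps$.

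\smallskip
{\sl Step 4: concentration of $\Gamma$.} We apply Lemma \ref{L:poinc} to $\Gamma$, viewed as a function of the independent pairs $(X_j,X_j')$. A superscript $(j)$ indicates that the $j$th pair has been replaced by an independent pair with first entry $X_j''$.

Fix $i\ne j$, and now let $\cV$ be the part of $Z_0$ left uncovered by the other $M-2$ codewords. As a function of the $i$th and $j$th codewords $x,x'$, the variable $F_0$ equals
$$\nu(\cV)-\nu(\cV\cap A_x)-\nu(\cV\cap A_{x'})+\nu(\cV\cap A_x\cap A_{x'}).$$
Only the last term survives in a mixed difference. Hence
$$|a_i-a_i^{(j)}|\le H_{ij}:=h_K(X_i,X_j)+h_K(X_i,X_j'')+h_K(X_i',X_j)+h_K(X_i',X_j'').$$
This bound does not involve the other codewords. The corresponding mixed difference of $P_sU$ is therefore at most $e^{-2s}H_{ij}$, so that $|b_i-b_i^{(j)}|\le H_{ij}$ too. It follows that
$$2|\Gamma-\Gamma^{(j)}|\le|a_jb_j|+|a_j^{(j)}b_j^{(j)}|+\sum_{i\ne j}H_{ij}\big(|a_i|+|b_i|+|a_i-a_i^{(j)}|\big).$$
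We bound the expected Euclidean norm in $j$ of each term.

By (\ref{big}), $\E\max_ja_j^2\le t^2+CK\eps^2$. The first term thus contributes at most $(\E\max_ja_j^2)^{1/2}(\E|b|^2)^{1/2}\le CK\eps$. This argument uses only the separate laws of the $a_j$ and $b_j$, so it also covers the second term.

The matrix $H$, with zero diagonal, has row and column sums at most $2r_{\max}$, hence operator norm at most $2r_{\max}$. The last term therefore has Euclidean norm at most
$$2r_{\max}\Big(|a|+|b|+\Big(\sum_{i\ne j}(a_i-a_i^{(j)})^2\Big)^{1/2}\Big).$$
By Step 2, (\ref{dir}) and (\ref{degree}), its expectation is at most $CK^2\eps$. Hence $\E|\Gamma-\E\Gamma|\le CK^2\eps$, and Lemma \ref{L:stein} completes the proof.
\end{proof}

\begin{corollary}\label{C:univ}
For every finite channel and every law of the codewords with $\sigma>0$,
$$\dw(\Ph,N)\le\frac{C\log^2(M|\sY|)}{M\sqrt{\Var\Pe}}.$$
\end{corollary}

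\begin{proof}
If $\sigma\le1$, use $\dw\le2$. Otherwise take $\eps=1/\sigma$, and recall that $\gamma\le1$ and $h_K\le1$.
\end{proof}

\begin{remark}
For a noiseless channel with uniform input, $F$ is the number of empty cells in the classical occupancy problem; see \cite{eng}. It is integer valued, so a bound of order $1/\sigma$ cannot be improved in general.
\end{remark}

To apply these results, we need a lower bound on the variance.

\begin{lemma}\label{L:var}
One has $4e^2\sigma^2\ge M^2\E h_1^2-2\gamma^2$.
\end{lemma}

\begin{proof}
Put $\xi_x=\1_{A_x}-p$. As in (\ref{hoef}), the second Hoeffding kernel of $F$ is $f(x,x')=\int(1-p)^{M-2}\xi_x\xi_{x'}d\nu$. Thus $\sigma^2\ge\frac14M^2\E f^2$.

Let $f_1(x,x')=\int_{\{\lambda\le1\}}\xi_x\xi_{x'}d\nu$. Since $(1-p)^{M-2}\ge1/e$ on $\{\lambda\le1\}$, both $f_1$ and $f-f_1/e$ are positive semidefinite kernels. Comparing Hilbert--Schmidt norms gives $\E f^2\ge e^{-2}\E f_1^2$. Finally, $f_1$ is $h_1$ centered in each variable. With $k(x)=\E h_1(x,X)\le\gamma/M$, we have $\E f_1^2\ge\E h_1^2-2\E k(X)^2$.
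\end{proof}

\section{CLTs for memoryless channels}\label{S:clt}

We return to the setting of the Introduction. Thus $w=W^n$, $\sY=\cB^n$, and $\sX$ is the support of the law of a codeword. From now on, constants may depend on $W$, $Q$ and $R$. We write $QW$ for the joint law $Q(a)W(y|a)$, and $q$ for its output marginal.

\begin{definition}
\begin{enumerate}
\item The rate satisfies {\bf Assumption A} if $0<R<I(Q,W)$, or if $R=I(Q,W)$ and, for some letter $a$, the ratio $W(y|a)/q(y)$ is not constant on the support of $W(\cdot|a)$.
\item The channel is {\bf symmetric} if $W$ is invariant under a group acting on $\cA$ and $\cB$, transitively on $\cA$.
\item The ensemble is {\bf homogeneous} if it is (CC), or if it is (IID) with uniform $Q$ on a symmetric channel.
\end{enumerate}
\end{definition}

In a homogeneous ensemble, $X$ is uniform on $\sX$, and a group of symmetries of $W^n$ acts transitively on $\sX$. For (CC), this is the group of permutations of the coordinates. In particular, $g$ is constant.

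\subsection{The threshold and some single-letter functionals}

For a law $J$ on $\cA^2$, write $I(J)=D(J\|Q\otimes Q)$, and let $d(J)$ be the mean of $d$ under $J$. Let $\cJ$ be the set of laws supported on $\{d<\infty\}$. In case (CC), we also require both marginals to equal $Q$. The set $\cJ$ is compact and convex.

\begin{definition}
For $s\ge0$, let $J_s$ be the minimizer of $I(J)+s\,d(J)$ over $\cJ$. Set $R_*=I(J_2)/2$.
\end{definition}

By strict convexity, $J_s$ is unique. Hence it is symmetric, continuous in $s$, and invariant under the symmetries of $(W,Q)$. For a homogeneous ensemble its marginals are therefore $Q$, so that $R_*$ agrees with (\ref{rstar}). For (IID) in general, $J_s(a,b)$ is proportional to $Q(a)Q(b)e^{-sd(a,b)}$.

A small symmetric perturbation of the diagonal coupling is an element of $\cJ$ with support $\{d<\infty\}$. Since $u\log u$ has infinite slope at zero, $J_s$ has this same support. Differentiating in the direction $\delta_{aa}+\delta_{bb}-\delta_{ab}-\delta_{ba}$ gives
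\begin{equation}\label{cross}
\frac{J_s(a,b)J_s(b,a)}{J_s(a,a)J_s(b,b)}=e^{-2s\,d(a,b)}\qquad\text{whenever }d(a,b)<\infty.
\end{equation}
As $d$ does not vanish identically, $J_2\ne Q\otimes Q$, and so $R_*>0$.

Call a law $P$ on $\cA\times\cB$ {\sl admissible} if it is supported on $\{W>0\}$. Denote its marginals by $P_X,P_Y$, and entropy by $H$. Define
$$\tau(P)=\sum_{a,y}P(a,y)\log W(y|a),\qquad\iota(P)=D(P\|Q\otimes P_Y).$$
Let $\psi(P)$ be the minimum of $\iota(P')$ over admissible $P'$ such that
\begin{equation}\label{feas}
P'_Y=P_Y,\qquad\tau(P')\ge\tau(P),\qquad\text{and, in case (CC), }P'_X=P_X.
\end{equation}
The function $\psi$ is convex and lower semicontinuous on a simplex, hence continuous \cite[Theorem 10.2]{rock}. The function $\chi(P)=\psi(P)-H(P_Y)-\tau(P)$ is also convex and continuous. From the identity $\iota(P)=D(P\|QW)+H(P_Y)+\tau(P)$ we get
\begin{equation}\label{chi}
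0\le\chi(P)\le D(P\|QW),\qquad\psi(QW)=I(Q,W).
\end{equation}
Let $\cP$ be the set of admissible $P$, with $P_X=Q$ in case (CC).

A law $T$ of a triple $(X,X',Y)\in\cA^2\times\cB$ is admissible if its marginals $T_{XY}$ and $T_{X'Y}$ are. Denote its third pair marginal by $J_T$, and let $\cT$ be the set of admissible $T$ with $J_T\in\cJ$. Put
\begin{align*}
\Lambda(T)&=H_T(Y|X,X')+\min\{\tau(T_{XY}),\tau(T_{X'Y})\},\\
\psi(T)&=\min\{\psi(T_{XY}),\psi(T_{X'Y})\},\qquad\Phi(T)=2\Lambda(T)-I(J_T).
\end{align*}
These functions are continuous, and $\Phi$ is concave. Finally, for $J\in\cJ$, let
$$W_{ab}(y)=e^{d(a,b)}\sqrt{W(y|a)W(y|b)},\qquad T^J(a,b,y)=J(a,b)W_{ab}(y).$$

\begin{lemma}\label{L:single}
\begin{enumerate}
\item For $T\in\cT$ with $J_T=J$, one has $\Lambda(T)\le-d(J)$. Equality forces $T=T^J$, and holds for $T^J$ when $J$ is symmetric. Consequently, every maximizer of $\Phi$ over $\cT$ has $J_T=J_2$.
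\item There is a nondecreasing function $\kappa:(0,I(Q,W)]\to(0,\infty)$ with the following property. For every $P\in\cP$ there exists $T\in\cT$ such that
$$\psi(T)=\psi(P),\qquad\Lambda(T)\ge I(J_T)-\psi(P)-\chi(P),$$
and $I(J_T)\ge\kappa(r)$ whenever $\psi(P)\ge r$.
\item $R_*<I(Q,W)$.
\item If the ensemble is homogeneous, then $I(J_s)\le\max(1,s)\,\psi(T^{J_s})$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Bounding the minimum in $\Lambda$ by the average gives
$$\Lambda(T)\le-d(J)-\sum_{a,b}J(a,b)D\big(T(\cdot|a,b)\|W_{ab}\big),$$
with equality if $T$ is symmetric in its first two variables.

2. Let $P'$ attain the minimum defining $\psi(P)$. Then $\psi(P')=\iota(P')=\psi(P)$. Let $T$ be the law under which $X$ and $X'$ are conditionally independent given $Y$, each having joint law $P'$ with $Y$. Expanding the entropies,
$$\Lambda(T)-I(J_T)=H(P_Y)+\tau(P')-2\iota(P')\ge-\psi(P)-\chi(P).$$
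Suppose that $J_T=Q\otimes Q$. Then $P'(a|Y)$ has mean $Q(a)$ and second moment $Q(a)^2$ for every $a$, so that $\iota(P')=0$. Thus $I(J_T)$, a continuous function of $P'$, has a positive minimum $\kappa(r)$ on the compact set $\{P'\in\cP:\iota(P')\ge r\}$.

3. Apply Point 2 to $P=QW$. Then $-I(J_2)\ge\max\Phi\ge\Phi(T)>-2I(Q,W)$.

4. Let $P$ be the $(X,Y)$-marginal of $T^{J_s}$. Since $P_X=Q$,
$$\Lambda(T^{J_s})\le H_P(Y|X)+\tau(P)=-D(P\|QW)\le-\chi(P).$$
Take $P'$ and $T$ as in Point 2. We may assume $P'_X=Q$: in the symmetric case $P$ is invariant, and we can average $P'$ over the group. Data processing then gives $I(J_T)\le\psi(P)$. By Point 1, $T^{J_s}$ maximizes $s\Lambda-I$ over $\cT$. Hence
$$-s\chi(P)-I(J_s)\ge s\Lambda(T)-I(J_T)\ge(s-1)I(J_T)-s\psi(P)-s\chi(P).$$
Therefore $I(J_s)\le s\psi(P)+(1-s)I(J_T)\le\max(1,s)\psi(P)$.
\end{proof}

\subsection{Exponential estimates}

The following lemma, proved in the Appendix, relates these functionals to the covering problem. All its $o(n)$ terms are uniform.

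\begin{lemma}\label{L:types}
\begin{enumerate}
\item If $(x,y)\in\sX\times\sY$ has admissible type $P$ and $w(y|x)/n\le u\le w(y|x)$, then $\lambda(y,u)=e^{n(R-\psi(P))+o(n)}$.
\item The pair $(X,X')$ has each of its possible types $J$ with probability $e^{-nI(J)+o(n)}$. Let $T$ be an admissible type and let $(x,x')$ have type $J_T$. The sum of $\min\{w(y|x),w(y|x')\}$ over those $y$ for which $(x,x',y)$ has type $T$ is $e^{n\Lambda(T)+o(n)}$.
\item Every $T\in\cT$ is the limit of a sequence $(T_n)$ of admissible types of triples in $\sX^2\times\sY$.
\end{enumerate}
\end{lemma}

Over an output $y$, the set $A_x\cap A_{x'}$ is the interval $(0,u_*]$, where $u_*=\min\{w(y|x),w(y|x')\}$. Moreover $\lambda(y,u)$ is nonincreasing in $u$. If $(x,x',y)$ has admissible type $T$, Point 1 gives
\begin{equation}\label{lam}
\lambda(y,u)=e^{n(R-\psi(T))+o(n)}\qquad\text{for }u_*/n\le u\le u_*.
\end{equation}
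An output contributes to $h_\theta(x,x')$ only if $\lambda(y,u_*)\le\theta$, and then at most $u_*$. There are polynomially many types, and their limit points lie in $\cT$. Thus, if $n^{-1}\log\theta_n\to-\zeta$ and $r>0$,
\begin{equation}\label{upper}
\limsup\frac1n\log\big(M^2\E h_{\theta_n}^r\big)\le\max\{2R-I(J_T)+r\Lambda(T):\ T\in\cT,\ \psi(T)\ge R+\zeta\},
\end{equation}
with $\max\varnothing=-\infty$. Conversely, let $T_n\to T$ with $\psi(T)>R$. Outputs of type $T_n$ eventually contribute at least $u_*/2$ to $h_1$. Therefore
\begin{equation}\label{lower}
\liminf\frac1n\log\big(M^2\E h_1^2\big)\ge v(R):=2R+\sup\{\Phi(T):\ T\in\cT,\ \psi(T)>R\}.
\end{equation}

The next two propositions provide the two hypotheses of Theorem \ref{T:bound}.

\begin{proposition}\label{P:gap}
Let $E(R)=\min_{P\in\cP}\{\chi(P)+(\psi(P)-R)_+\}$. Under Assumption A,
$$\E g(X)\le e^{-nE(R)+o(n)}\qquad\text{and}\qquad v(R)\ge\kappa(R)-2E(R).$$
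\end{proposition}

\begin{proof}
We have $\E g(X)=\int p\min(1,\lambda)d\nu$. For fixed $y$, the function $p(y,\cdot)$ is constant between consecutive values of $w(y|\cdot)$. Hence the integral over $u$ is at most the sum of $u\,p(y,u)\min(1,\lambda(y,u))$ over these polynomially many values $u$. By Lemma \ref{L:types}, the terms associated with a joint type $P$ add up to at most
$$\exp\big(n[H(P_Y)+\tau(P)-\psi(P)-(\psi(P)-R)_+]+o(n)\big).$$
This proves the first bound.

Next we claim that
\begin{equation}\label{inf}
\inf\{\chi(P)+\psi(P)-R:\ P\in\cP,\ \psi(P)>R\}\le E(R).
\end{equation}
Suppose first that $R<I(Q,W)$, and let $P_0$ attain $E(R)$. The claim is clear if $\psi(P_0)>R$. Otherwise, move along the segment from $P_0$ to $QW$. By (\ref{chi}) and convexity, $\chi\le\chi(P_0)$ on this segment. By continuity, $\psi$ takes on it every value in $(R,I(Q,W)]$. This gives (\ref{inf}).

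Suppose now that $R=I(Q,W)$. By (\ref{chi}),
$$\psi(P)\ge\sum_{a,y}P(a,y)\log\frac{W(y|a)}{q(y)}-D(P_Y\|q).$$
Assumption A allows us to perturb one row of $QW$ so that the sum increases to first order, while the divergence is of second order. Thus $\psi>R$ at points of $\cP$ arbitrarily close to $QW$, and (\ref{inf}) follows by continuity.

Finally, given $P$ with $\psi(P)>R$, Lemma \ref{L:single} supplies $T$ with $\psi(T)>R$ and
$$2R+\Phi(T)\ge\kappa(R)-2\big(\chi(P)+\psi(P)-R\big).$$
Together with (\ref{inf}), this proves the second bound.
\end{proof}

\begin{proposition}\label{P:lyap}
Suppose that Assumption A holds and $R>R_*$. For every $\zeta>0$ there are $\delta\in(0,1)$ and $c>0$ such that, with $\theta=e^{-\zeta n}$ and $n$ large,
$$M^2\E h_\theta^{2+\delta}\le\exp\big(n(1+\delta/2)v(R)-cn\big).$$
\end{proposition}

\begin{proof}
Consider the compact set $\mathcal K=\{T\in\cT:\psi(T)\ge R+\zeta\}$. On it, $2R+\Phi(T)\le v(R)$. Suppose that equality holds at $T$. Since $\{\psi>R\}$ is open in $\cT$, the point $T$ is a local maximizer of $\Phi$. By concavity it is a global one, so that $I(J_T)=I(J_2)<2R$.

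By compactness, there is therefore $c_1>0$ such that every $T\in\mathcal K$ satisfies
$$2R+\Phi(T)\le v(R)-c_1\qquad\text{or}\qquad2R-I(J_T)\ge c_1.$$
The function $I$ is bounded, and
$$2R-I(J_T)+(2+\delta)\Lambda(T)=\Big(1+\frac\delta2\Big)\big(2R+\Phi(T)\big)-\frac\delta2\big(2R-I(J_T)\big).$$
For small $\delta$, the right-hand side is at most $(1+\delta/2)v(R)-\delta c_1/2$ in both cases. Now apply (\ref{upper}).
\end{proof}

\subsection{Central limit theorems above the threshold}

Recall Gallager's exponent $E_r(R,Q)=\max_{0\le\rho\le1}\{E_0(\rho,Q)-\rho R\}$, where
$$E_0(\rho,Q)=-\log\sum_y\beta_\rho(y)^{1+\rho},\qquad\beta_\rho(y)=\sum_aQ(a)W(y|a)^{1/(1+\rho)}.$$

\begin{theorem}[CLT for random codes]\label{T:clt}
Suppose that Assumption A holds and $R>R_*$. Suppose also that the ensemble is homogeneous, or that it is {\rm(IID)} with $Q$ maximizing $E_r(R,\cdot)$. Then there is $c>0$ such that, for all large $n$, one has $\Var\Pe>0$ and
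\begin{equation}\label{rate}
\dw\left(\frac{\Pe-\E\Pe}{\sqrt{\Var\Pe}},\,N\right)\le e^{-cn}.
\end{equation}
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{gam}
\gamma\le e^{-nE(R)+o(n)}.
\end{equation}
In a homogeneous ensemble $g$ is constant, and this is Proposition \ref{P:gap}. If $R=I(Q,W)$, then $E(R)=0$ and there is nothing to prove.

In the remaining case, let $\rho$ attain $E_r(R,Q)$. Then $Q$ maximizes $E_0(\rho,\cdot)$, so $\sum_yW(y|a)^{1/(1+\rho)}\beta_\rho(y)^\rho=e^{-E_0(\rho,Q)}$ for every $a$ \cite[Theorem 5.6.5]{gal}. By Markov's inequality, $p(y,u)\le u^{-1/(1+\rho)}\prod_i\beta_\rho(y_i)$. Integrating $\min(1,\lambda)\le\lambda^\rho$ over $A_x$ gives
$$\gamma\le(1+\rho)M^\rho e^{-nE_0(\rho,Q)}=e^{-nE_r(R,Q)+o(n)}.$$
It is classical that $\E\Pe=e^{-nE_r(R,Q)+o(n)}$: see \cite{gal73} below the critical rate, and the sphere-packing bound in \cite[Chapter 5]{gal} for the other rates. So (\ref{gam}) follows from (\ref{elem}) and Proposition \ref{P:gap}.

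By (\ref{lower}), (\ref{gam}) and Proposition \ref{P:gap}, $\gamma^2$ is exponentially smaller than $M^2\E h_1^2$. Lemma \ref{L:var} then shows that, for some $\zeta>0$ and large $n$,
\begin{equation}\label{sig}
\sigma^2\ge e^{nv(R)-o(n)},\qquad\gamma\le e^{-3\zeta n}\sigma.
\end{equation}

We apply Theorem \ref{T:bound} with $K=n^2$ and $\eps=e^{-\eta n}$, where $0<\eta\le\zeta$. The conditions on $K$ and $\gamma$ hold for large $n$. Let $\theta=e^{-\zeta n}$. By (\ref{elem}),
$$h_K\le h_\theta+\gamma/\theta\le h_\theta+\eps\sigma/2.$$
On $\{h_K>\eps\sigma\}$ we thus have $h_\theta>\eps\sigma/2$ and $h_K\le2h_\theta$. With $\delta$ and $c$ from Proposition \ref{P:lyap},
$$M^2\E\big[h_K^2\1_{\{h_K>\eps\sigma\}}\big]\le8(\eps\sigma)^{-\delta}M^2\E h_\theta^{2+\delta}\le\eps^{-\delta}e^{-cn+o(n)}\sigma^2.$$
If $\eta<c/3$, this is eventually at most $\eps^2\sigma^2$. Theorem \ref{T:bound} gives $\dw(\Ph,N)\le Cn^4e^{-\eta n}$.
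\end{proof}

Near the mutual information, no condition on $Q$ is needed.

\begin{corollary}\label{C:iid}
For {\rm(IID)} with arbitrary $Q$, there is $R'<I(Q,W)$ such that (\ref{rate}) holds at every rate $R>R'$ satisfying Assumption A.
\end{corollary}

\begin{proof}
Choosing $P=QW$ shows that $E(R)\le I(Q,W)-R$. By Proposition \ref{P:gap}, $v(R)>0$ when $R$ is close to $I(Q,W)$. Then $\sigma$ grows exponentially, by (\ref{lower}), Lemma \ref{L:var} and $\gamma\le1$. Apply Corollary \ref{C:univ}.
\end{proof}

\begin{corollary}[CLT for the error exponent]\label{C:log}
Suppose that $d$ is finite and that (\ref{rate}) holds. Let $\mathcal E_n=-n^{-1}\log\Pe$. Then $(\mathcal E_n-\E\mathcal E_n)/\sqrt{\Var\mathcal E_n}$ converges in law to $N$.
\end{corollary}

\begin{proof}
Put $r=\sqrt{\Var\Pe}/\E\Pe$ and $V=r^{-1}\log(1+r\Ph)$. Since $V$ is an affine function of $\mathcal E_n$, it suffices to show that $\E(V-\Ph)^2\to0$.

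As $\Ph\ge-1/r$, relation (\ref{rate}) gives $\E(-N-1/r)_+\le e^{-cn}$. Hence $1/r\ge4t$, where $t=c'\sqrt n$ for some $c'>0$. On $\{r\Ph>-1/2\}$ we have $|V|\le2|\Ph|$. This event contributes $o(1)$, because $V-\Ph\to0$ in probability and $\Ph^2$ is uniformly integrable.

Since $d$ is finite, $\Pe\ge h_\infty(X_1,X_2)/M\ge e^{-Cn}$. On the complementary event we therefore have $|V|\le Cn/r\le2Cn|\Ph|$ and $|\Ph|\ge2t$. Finally, applying (\ref{rate}) to the function $\min(u^2,t^2)$,
$$\tfrac34\,\E\big[\Ph^2\1_{\{|\Ph|\ge2t\}}\big]\le1-\E\min(\Ph^2,t^2)\le\E(N^2-t^2)_++2te^{-cn}=o(n^{-2}).\qedhere$$
\end{proof}

\begin{remark}[Size of the variance]
For a homogeneous ensemble,
$$\Var\Pe=e^{n(v(R)-2R)+o(n)}$$
at all rates in $(0,I(Q,W))$ outside a countable set. The lower bound is (\ref{sig}), whose proof did not use $R>R_*$. For the upper bound, take $K=n^2$, so that $\|F-F_0\|_2$ is superexponentially small. The first Hoeffding component of $F_0$ vanishes by homogeneity. Hence (\ref{dir}) and the bound on mixed differences give $\Var F_0\le2M^2\E h_K^2$. Now use (\ref{upper}) with $\zeta=0$. The two bounds agree at every continuity point of the monotone function $v(R)-2R$.
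\end{remark}

\section{Rates below the threshold}\label{S:no}

In this section the ensemble is homogeneous and $0<R<R_*$. We shall find a scale that contains most of the distribution of $\Pe$, but on which its upper tail is at least polynomial. Write $G=M\Pe$ and
$$h(x,x')=h_\infty(x,x')=\sum_y\min\{w(y|x),w(y|x')\}.$$
Call a pair $(x,x')$ {\sl isolated} if $\int_{A_x\cap A_{x'}}\min(1,\lambda)d\nu\le h(x,x')/100$.

Both $h$ and the property of being isolated are invariant under the group acting on $\sX$. For any invariant property of pairs, the events that $(X_i,X_j)$ has it, $i<j$, are pairwise independent by transitivity. If $\Xi$ counts these events and $\mu=\E\Xi$, then
\begin{equation}\label{second}
\E\Xi^2\le\mu+\mu^2.
\end{equation}

\begin{lemma}\label{L:spread}
There is an absolute constant $c_0\in(0,1/2)$ such that the following holds for large $M$. If $s>0$ and $M^2\E\phi(h/s)=c_0$, then there exists $m_*\ge0$ with $\p(|G-m_*|\le s)\ge9/10$. Moreover, for every $t\ge1$,
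$$\p(G\ge m_*+ts)\ge\frac{\mu}{2(1+\mu)},$$
where $\mu$ is the expected number of isolated pairs $(X_i,X_j)$, $i<j$, with $h\ge(2t+12)s$.
\end{lemma}

\begin{proof}
For $l=2,3$, let $c_l(x)=\nu(A_x\cap\bigcup_{j\ge l}A_{X_j})$. Its law does not depend on $x$. Resampling $X_j$ changes it by at most $h(x,X_j)+h(x,X_j')$. Note that $\phi(u+v)\le2\phi(u)+2\phi(v)$. By Lemma \ref{L:poinc}, there are numbers $m_2,m_3$ such that
\begin{equation}\label{cl}
\E\phi\big((c_l(x)-m_l)/s\big)\le Cc_0/M\qquad\text{for every }x.
\end{equation}
Since $\Delta_1G=c_2(X_1)-c_2(X_1')$, the same lemma gives $\E\phi((G-G')/s)\le Cc_0$ for an independent copy $G'$. Here $C$ is absolute. Choose $c_0$ small, and let $m_*$ be a suitable value of $G'$. This proves the first claim.

Let $\cV$ be the set left uncovered by $X_3,\ldots,X_M$, and let $G^\circ=M-2-\nu(Z\setminus\cV)$. Then
$$G=G^\circ+c_3(X_1)+c_3(X_2)+\nu(A_{X_1}\cap A_{X_2}\cap\cV).$$
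The last term exceeds $s$ with probability at most $c_0/M^2$. By (\ref{cl}), the event $\{G^\circ+2m_3\ge m_*-4s\}$ thus has probability at least $9/10-O(1/M)$. It is independent of $(X_1,X_2)$.

Now condition on $(X_1,X_2)$ being a given isolated pair with $h\ge(2t+12)s$. By Markov's inequality, the last term is at least $h/2$ with probability at least $49/50$. Using (\ref{cl}) again, we find that $G\ge m_*+ts$ with conditional probability at least $3/4$.

If $\Xi$ counts such pairs, it follows that $\E[\Xi\1_{\{G\ge m_*+ts\}}]\ge3\mu/4$. Conclude by the Cauchy--Schwarz inequality and (\ref{second}).
\end{proof}

Counting these pairs requires estimates up to constant factors. The overlap of a pair depends only on its type $J$. Denote it by $h(J)$, and put $\pi(J)=M^2\,\p((X,X')\text{ has type }J)$. Given $\alpha$, let $\cU(\varrho)$ be the set of types with $\pi(J)h(J)>0$ whose entries differ from those of $J_\alpha$ by at most $\varrho$.

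\begin{lemma}\label{L:shift}
Let $\alpha\in[0,2)$ satisfy $I(J_\alpha)=2R$. There are $\varrho>0$, $C_1\ge2$, a positive integer $k$ and letters $a,b$ such that the translation
$$\Theta J=J+\frac kn(\delta_{aa}+\delta_{bb}-\delta_{ab}-\delta_{ba})$$
has the following properties, for large $n$ and all $J\in\cU(3\varrho)$:
\begin{enumerate}
\item pairs of type $J$ are isolated;
\item $2h(J)\le h(\Theta J)\le C_1h(J)$ and $\pi(\Theta J)h(\Theta J)^2\ge2\pi(J)h(J)^2$;
\item if $\alpha>0$, then $\pi(\Theta J)\le\pi(J)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any sequence of pairs with positive overlap whose types tend to $J_\alpha$. Rounding the conditional laws $W_{ab}$ in Lemma \ref{L:types} shows that $h\ge e^{-nd(J_\alpha)-o(n)}$. By Point 4 of Lemma \ref{L:single}, $\psi>R+c$ in a neighborhood of $T^{J_\alpha}$, for some $c>0$. By Point 1 of the same lemma and compactness, outputs whose triple type lies outside this neighborhood contribute $o(h)$ to the overlap. For the other outputs, (\ref{lam}) shows that $\lambda\to0$ uniformly on $[u_*/n,u_*]$. Hence $\int_{A_x\cap A_{x'}}\min(1,\lambda)d\nu=o(h)$. This proves Property 1 for small $\varrho$.

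There are letters with $0<d(a,b)<\infty$, since otherwise $J_\alpha=J_2$. Fix them, and put $d_0=2d(a,b)$. In both ensembles, $\pi(J)$ is proportional to $1/\prod_{a',b'}(nJ(a',b'))!$. By (\ref{cross}), once $k$ is fixed, for small $\varrho$ and large $n$,
\begin{equation}\label{pi}
\tfrac12e^{-\alpha kd_0}\le\pi(\Theta J)/\pi(J)\le2e^{-\alpha kd_0}.
\end{equation}

From a pair of type $J$, delete $k$ coordinates equal to $(a,b)$ and $k$ equal to $(b,a)$. The remaining pair $(x,x')$ has overlap $h(\Theta J)$, because equal letters do not affect an overlap. A minimum of products is at least the product of the minima. Thus $h(\Theta J)\le C_1h(J)$, with $C_1$ depending on $k$.

For the lower bound, let $Y_i$ be independent with laws $W_{x_ix_i'}$, and let
$$S=\sum_i\log\frac{W(Y_i|x_i)}{W(Y_i|x_i')}.$$
Let $S'$ be the analogous independent sum over the deleted coordinates, so that $|S'|\le Ck$. The identity $\min(u,v)=\sqrt{uv}\,e^{-|\log(u/v)|/2}$ gives
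\begin{equation}\label{ratio}
\frac{h(J)}{h(\Theta J)}=e^{-kd_0}\,\frac{\E e^{-|S+S'|/2}}{\E e^{-|S|/2}}.
\end{equation}
We show that the last quotient is bounded by a constant independent of $k\ge4$, provided that $\varrho$ is small and $n$ is large in terms of $k$.

If $W(\cdot|a)/W(\cdot|b)$ is constant on the support of $W_{ab}$, then $S'=0$ and this is clear. Otherwise, let $\p_\vartheta$ be the law tilted by $e^{\vartheta S}$. A positive fraction of the coordinates equal $(a,b)$, so the variance of $S$ under $\p_\vartheta$ is of order $n$, uniformly for $|\vartheta|\le1$. Since $J_\alpha$ is symmetric, $|\E S|\le C\varrho n$. For small $\varrho$, we can therefore choose $|\vartheta|\le1/k$ with $\E_\vartheta S=0$.

The summands are bounded and remain independent under $\p_\vartheta$. By the Berry--Esseen theorem, $S$ falls in any unit interval with probability at most $C/\sqrt n$, and in a fixed bounded interval around zero with probability at least $c/\sqrt n$. For $|u|\le Ck$, it follows that
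$$\E_\vartheta e^{-\vartheta S-|S+u|/2}\le e^{|\vartheta u|}\,\E_\vartheta e^{-|S+u|/4}\le\frac{C'}{\sqrt n},\qquad\E_\vartheta e^{-\vartheta S-|S|/2}\ge\frac{c'}{\sqrt n}.$$
This bounds the quotient in (\ref{ratio}) by $C'/c'$.

Thus $h(\Theta J)\ge ce^{kd_0}h(J)$, with $c$ independent of $k$. Since $\alpha<2$, Properties 2 and 3 follow from (\ref{pi}) on choosing first $k$ large and then $\varrho$ small.
\end{proof}

\begin{theorem}[No Gaussian limit below $R_*$]\label{T:no}
Let the ensemble be homogeneous, and let $0<R<R_*$. There are no constants $b_n\in\mathbb R$ and $\beta_n>0$ such that $(\Pe-b_n)/\beta_n$ converges in law to $N$ along a subsequence. If $d$ is finite, the same is true of $\log\Pe$.
\end{theorem}

\begin{proof}
Suppose the contrary, with $G$ in place of $\Pe$, and work along the subsequence.

\smallskip
{\sl Step 1: the scale.} If $M^2\p(h>0)\le c_0$, then $\p(G=0)\ge1/2$. This can happen only finitely often. So for large $n$ there is $s=s_n>0$ with $M^2\E\phi(h/s)=c_0$. Since $\p(h>0)\le e^{-nI(J_0)+o(n)}$, we also have $I(J_0)\le2R$.

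If $I(J_0)=2R$, put $\alpha=0$. Otherwise, choose $\alpha\in(0,2)$ with $I(J_\alpha)=2R$, which is possible by continuity. When $d$ is finite, $J_0=Q\otimes Q$, so that $\alpha>0$.

If $\alpha>0$, then
\begin{equation}\label{scale}
s\ge e^{-nd(J_\alpha)-o(n)}.
\end{equation}
Indeed, for $0<\eta<1$ the symmetric law $J=(1-\eta)J_\alpha+\eta J_0$ has $I(J)<2R$. By Lemma \ref{L:types} applied to $T^J$, the expected number of pairs with $h\ge e^{-nd(J)-o(n)}$ tends to infinity. So $s$ exceeds this level, and we let $\eta\to0$.

\smallskip
{\sl Step 2: many pairs at that scale.} The weights $\omega(J)=\pi(J)\phi(h(J)/s)$ add up to $c_0$. We have $h(J)\le e^{-nd(J)}$, and $\phi(u)\le u^\alpha$ for $u>0$. Using (\ref{scale}) if $\alpha>0$, every type with $h(J)>0$ satisfies
$$\omega(J)\le\exp\big(-n[I(J)+\alpha d(J)-I(J_\alpha)-\alpha d(J_\alpha)]+o(n)\big).$$
Take $\varrho$, $C_1$, $k$ and $\Theta$ from Lemma \ref{L:shift}. By uniqueness of $J_\alpha$, the total weight outside $\cU(\varrho)$ tends to zero. Let
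$$\cG=\{J\in\cU(2\varrho):\ h(J)>s/C_1\}.$$

Start from $J\in\cU(\varrho)\setminus\cG$ and iterate $\Theta$. The first $i_n=\lfloor\varrho n/k\rfloor$ iterates stay in $\cU(2\varrho)$. Up to and including the first visit to $\cG$, their overlaps are at most $s$, so the weight at least doubles at each step. Since $\Theta$ is injective, the types that first reach $\cG$ at step $i\le i_n$ have total weight at most $2^{-i}\omega(\cG)$. Those that do not reach it by step $i_n$ have total weight at most $2^{-i_n}c_0$. Hence $c_0\le2\omega(\cG)+o(1)$, and $\pi(\cG)\ge c_0/3$ for large $n$.

For fixed $i$ and large $n$, the set $\Theta^i\cG$ lies in $\cU(3\varrho)$. Its pairs are isolated and have $h>2^is/C_1$. Also $\pi(\Theta^i\cG)\ge C_1^{-2i}c_0/3$. Lemma \ref{L:spread} now gives $m_*=m_{*,n}\ge0$ and constants $c,C>0$ such that, for every fixed $t\ge1$,
\begin{equation}\label{tail}
\p(|G-m_*|\le s)\ge\frac9{10},\qquad\liminf_n\p(G\ge m_*+ts)\ge c\,t^{-C}.
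\end{equation}

\smallskip
{\sl Step 3: the contradiction.} Suppose that $(G-b_n)/\beta_n\to N$. Since $\p(N\le1)<9/10$, the interval $[m_*-s,m_*+s]$ eventually contains $[b_n-\beta_n,b_n+\beta_n]$. Thus $m_*+ts\ge b_n+t\beta_n$. By (\ref{tail}), $ct^{-C}\le\p(N\ge t)$ for all $t\ge1$, which is false.

Suppose instead that $d$ is finite and $(\log G-b_n)/\beta_n\to N$. Put $x_n=s/(m_*+s)$. We claim that $\beta_n\le Cx_n$. If $m_*\ge2s$, the preceding argument gives
$$2\beta_n\le\log\frac{m_*+s}{m_*-s}\le6x_n.$$
If $m_*<2s$, then $x_n>1/3$, and we must bound $\beta_n$ by a constant. Since $\alpha>0$, there is a fixed $i$ with $\pi(\Theta^{-i}\cG)\ge2^ic_0/3\ge4$. With $\eta=C_1^{-i-1}$, the expected number of pairs with $h\ge\eta s$ is then at least 1. By (\ref{second}), such a pair exists with probability at least $1/2$, and in that case $G\ge\eta s$ by (\ref{cover}). Hence $\p(\eta s\le G\le3s)\ge2/5$. So $\log G$ has mass at least $2/5$ in an interval of fixed length, and $\beta_n$ is bounded. This proves the claim.

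As before, $\log(m_*+s)\ge b_n$ for large $n$. By concavity of the logarithm,
$$\log(m_*+ts)\ge\log(m_*+s)+x_n\log t\ge b_n+c'\beta_n\log t.$$
Now (\ref{tail}) gives $ct^{-C}\le\p(N\ge c'\log t)$, which is again false for large $t$.
\end{proof}

\section{Examples}\label{S:ex}

\noindent{\bf Example 1 (Symmetric channels with binary input).} Let $Q$ be uniform, and let $B=e^{-d(0,1)}$ be the Bhattacharyya parameter. The law $J_2$ has mass $B^2/(1+B^2)$ off the diagonal. Writing $H_{\rm b}$ for binary entropy, both ensembles have threshold
$$R_*=\frac12\left(\log2-H_{\rm b}\Big(\frac{B^2}{1+B^2}\Big)\right).$$
For the binary erasure channel, $B$ is the erasure probability. For the binary symmetric channel with crossover probability $\epsilon$, one has $B^2=4\epsilon(1-\epsilon)$. At $\epsilon=0.11$, the capacity is about $0.500$ bits and $R_*$ is about $0.071$ bits.

\medskip
\noindent{\bf Example 2 (Failure above the critical rate).} Above the critical rate, random codes attain the best possible exponent, and one might expect normality there. This is false in general. Consider the erasure channel with $k$ inputs, uniform $Q$ and erasure probability $\epsilon=k^{-3/4}$. Here $E_0(\rho,Q)=-\log(\epsilon+(1-\epsilon)k^{-\rho})$. The critical rate is the derivative at $\rho=1$, and is at most $k^{-1/4}\log k$. On the other hand, $J_2$ has mass $(1+(k-1)\epsilon^2)^{-1}$ on the diagonal. As $k\to\infty$, this gives $R_*\sim\frac12\log k$, while the capacity is asymptotic to $\log k$. By Theorem \ref{T:no}, normality fails on almost half of the interval between the critical rate and the capacity.

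\medskip
\noindent{\bf Example 3 (The dispersion regime).} Suppose that $\log M=nI(Q,W)+O(\sqrt n)$, the regime used to study codes with a prescribed error probability. Assumption A then says that the conditional variance of the information density, given the input, is not identically zero. Under this condition, Theorem \ref{T:clt} and Corollary \ref{C:iid} give (\ref{rate}) for both ensembles and every $Q$.

\section{Appendix: counting types}

We prove Lemma \ref{L:types}. Point 2 consists of the standard estimates for type classes and conditional type classes \cite[Chapter 2]{ck}.

For the other points we use a rounding principle. Assign nonnegative numbers to the edges of a finite bipartite multigraph, and suppose that their sums at certain vertices are integers. Then this array is a convex combination of integer arrays with the same sums at those vertices, each obtained by rounding every entry up or down. This follows from total unimodularity of the incidence matrix \cite[Chapter 19]{sch}. Zero entries remain zero.

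\medskip
\noindent{\bf Point 1.} Fix $y$. The pair $(X,y)$ has each of its possible types $P'$ with probability $e^{-n\iota(P')+o(n)}$, uniformly. In case (CC), this uses $Q_n\to Q$.

Let $P'$ attain the minimum defining $\psi(P)$. Apply the rounding principle to $nP'$, keeping the marginals prescribed in (\ref{feas}). Since $\tau$ is linear, one of the rounded types $P''$ has $\tau(P'')\ge\tau(P)$. It is admissible and lies within $O(1/n)$ of $P'$. Hence $p(y,u)\ge e^{-n\psi(P)-o(n)}$ for $u\le w(y|x)$.

Conversely, let $u\ge w(y|x)/n$. Every type $P'$ contributing to $p(y,u)$ has the marginals prescribed in (\ref{feas}), and satisfies $\tau(P')\ge\tau(P)-n^{-1}\log n$. Any limit point of such pairs $(P,P')$ satisfies (\ref{feas}). By compactness and the continuity of $\iota$ and $\psi$, we get $\iota(P')\ge\psi(P)-o(1)$ uniformly. Summing over the polynomially many types gives the upper bound.

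\medskip
\noindent{\bf Point 3.} For (IID), ordinary rounding of $nT$ suffices. For (CC), choose outputs $y_a$ with $W(y_a|a)>0$, and put $\eta_n=\max_a|Q_n(a)/Q(a)-1|$. For large $n$,
$$(1-\eta_n)T+\sum_a\big(Q_n(a)-(1-\eta_n)Q(a)\big)\delta_{(a,a,y_a)}$$
is an admissible law with both input marginals equal to $Q_n$, and it tends to $T$. Regard each triple $(a,b,y)$ as an edge from $a$ to $b$, and apply the rounding principle to $n$ times this law. \qed

\end{document}
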